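\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,shuffle,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oZ}{\overline{\mathcal{Z}}}
\newcommand{\zS}{\zeta^{\mathcal{S}}}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\begin{document}
\title[Depth of symmetric colored multiple zeta values]{An exact depth theorem for symmetric colored multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kaneko--Zagier conjecture has a cyclotomic version for each level $N$ and each residue class $\alpha$ prime to $N$. We prove its surjectivity part for every $N\ge 2$ and every such $\alpha$, with no loss in depth: modulo $\pi i$, the symmetric values of class $\alpha$ and depth at most $d$ span exactly the colored multiple zeta values of depth at most $d$. We also determine all residue classes with this property, and treat the remaining classes modulo products. The main input is Umezawa's explicit parity theorem for multiple polylogarithms.
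\end{abstract}

\section{Introduction}
Fix $N\ge1$. Let $\mu_N$ be the group of $N$-th roots of unity and put $K\coloneqq\mathbb{Q}(\mu_N)$. The colored multiple zeta values of level $N$ are the numbers
\[\zeta(\bk;\be)\coloneqq\sum_{0<m_1<\dots<m_d}\frac{\eta_1^{m_1}\cdots\eta_d^{m_d}}{m_1^{k_1}\cdots m_d^{k_d}},\]
where $\bk\in\mathbb{Z}_{>0}^d$, $\be\in\mu_N^d$ and $(k_d,\eta_d)\neq(1,1)$. Such a value has weight $|\bk|\coloneqq k_1+\dots+k_d$ and depth $d$. For arbitrary $(\bk;\be)$, let $\zeta^*(\bk;\be;X)$ be the stuffle regularized polynomial, normalized by $\zeta^*(1;1;X)=X$, and put $\zeta(\bk;\be)\coloneqq\zeta^*(\bk;\be;0)$. The empty index has value $1$.

Let $\cZ_w\subset\mathbb{C}$ be the $K$-span of the numbers $(\pi i)^j\zeta(\bk;\be)$ with $j\ge 0$ and $j+|\bk|=w$. We work in the graded algebra
\[\oZ\coloneqq\bigoplus_{w\ge0}\oZ_w,\qquad \oZ_w\coloneqq\cZ_w/\pi i\,\cZ_{w-1},\]
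and write $D_{w,d}\subset\oZ_w$ for the span of the values of depth at most $d$. The stuffle product gives $D_{w,d}D_{w',d'}\subset D_{w+w',d+d'}$.

The parity theorem of Panzer \cite{P}, made explicit by Hirose \cite{H} for $N=1$ and by Umezawa \cite{U} in general, relates a sum over positive integers to the corresponding sum over negative integers. Symmetric values are built from the same two sums. We write $\bk_{i,j}\coloneqq(k_i,\dots,k_j)$, an arrow for the reversal of a tuple, and $\be^{-1}\coloneqq(\eta_1^{-1},\dots,\eta_d^{-1})$.

\begin{definition}[Tasaka \cite{T}]
For $\alpha\in\mathbb{Z}/N\mathbb{Z}$, the symmetric values of class $\alpha$ are
\begin{align*}
\zS_\alpha(\bk;\be)\coloneqq\sum_{j=0}^d&(-1)^{|\bk_{j+1,d}|}(\eta_{j+1}\cdots\eta_d)^\alpha\\
&\times\zeta^*\bigl(\bk_{1,j};\be_{1,j};-\tfrac{\pi i}{2}\bigr)\,
\zeta^*\bigl(\rev{\bk_{j+1,d}};\rev{\be_{j+1,d}^{-1}};\tfrac{\pi i}{2}\bigr).
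\end{align*}
We denote by $S^\alpha_{w,d}\subset D_{w,d}$ the span of the images of those of weight $w$ and depth at most $d$.
\end{definition}

Suppose that $\alpha$ is prime to $N$. Truncating the series for $\zeta(\bk;\be)$ at $m_d<p$ and reducing modulo $p$, for all large primes $p\equiv\alpha\pmod N$, gives the finite values of class $\alpha$. They are conjectured to satisfy exactly the same linear relations as the symmetric values in $\oZ$. This conjecture is due to Kaneko and Zagier \cite{KZ} for $N=1$. Its cyclotomic versions were developed by Singer and Zhao \cite{SZ}, Jarossay \cite{J} and Tasaka \cite{T}. To know what it predicts about finite values, one has to determine the spaces $S^\alpha_{w,d}$. If depth is ignored, the answer at level one is known.

\begin{theorem}[Yasuda \cite{Y}]\label{th:Yasuda}
For $N=1$, the symmetric values of weight $w$ span $\oZ_w$.
\end{theorem}

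Kina \cite{K} gave a second proof, and Anzawa \cite{A} showed that the cyclotomic symmetric values, taken together, span $\oZ_w$ at every level. The question of depth is more delicate. For $N=1$ one expects $S^0_{w,d+1}=D_{w,d}$. This is open in general; see \cite{Se}, and \cite{BR}, \cite{K} for low depth.

The first main theorem settles the question of depth at every level $N\ge2$, for each class $\alpha$ that occurs in the conjecture.

\begin{theorem}\label{th:main}
Let $N\ge2$ and $\alpha\in\mathbb{Z}/N\mathbb{Z}$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every prime factor of $N$ divides $N/\gcd(\alpha,N)$.
\item[(b)] $S^\alpha_{w,d}=D_{w,d}$ for all $w$ and $d$.
\item[(c)] For every $w$, the numbers $\zS_\alpha(\bk;\be)$ with $|\bk|=w$ span $\cZ_w$.
\end{enumerate}
In particular, \textup{(b)} and \textup{(c)} hold whenever $\alpha$ is prime to $N$.
\end{theorem}

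No products are discarded in (b), and no conjecture on periods is assumed. It follows that for $N\ge2$ the conjectural correspondence is an isomorphism onto the whole of $\oZ$, preserves depth exactly, and predicts dimensions that do not depend on $\alpha$. Taking $N=2$, every multiple zeta value of depth $d$ is congruent to a rational combination of symmetric Euler sums of depth at most $d$. For example, $\zS_1(3;-1)=-\frac32\zeta(3)$, whereas all symmetric values of level one and depth one vanish in $\oZ$.

The second main theorem covers all classes, at the cost of allowing products. For $w,d\ge1$, put
\[P_{w,d}\coloneqq D_{w,d-1}+\sum_{0<w'<w}\ \sum_{0<d'<d}D_{w',d'}D_{w-w',d-d'}\subset D_{w,d}.\]

\begin{theorem}\label{th:main2}
Let $N\ge1$, $\alpha\in\mathbb{Z}/N\mathbb{Z}$ and $w>d\ge1$. Then
\[D_{w,d}=\begin{cases}S^\alpha_{w,d}+P_{w,d}&(\alpha\neq0),\\ S^0_{w,d+1}+P_{w,d}&(\alpha=0).\end{cases}\]
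\end{theorem}

For $N=1$, this is the statement behind Theorem \ref{th:Yasuda} and is due to Yasuda. Our method does not remove the products when $\alpha=0$, so the equality $S^0_{w,d+1}=D_{w,d}$ at level one remains open. Nor do we prove that finite and symmetric values satisfy the same relations.

Section \ref{sec:Proof} proves Theorem \ref{th:main}, together with the case $\alpha\neq0$ of Theorem \ref{th:main2}. Section \ref{sec:Proof2} treats the case $\alpha=0$.

\section{Proof of Theorem \ref{th:main}}\label{sec:Proof}
\subsection{Outline of proof of Theorem \ref{th:main}}
As in \cite{IKZ} and \cite{Y}, we first work modulo products and lower depth. The essential step is the following lemma, which is proved in Section \ref{se:key}.

\begin{lemma}\label{le:key}
Let $\alpha\neq0$ and $w\ge d\ge1$. If $w>d$, or if condition \textup{(a)} holds, then $D_{w,d}=S^\alpha_{w,d}+P_{w,d}$.
\end{lemma}

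We deduce Theorem \ref{th:main} from it. The two maps
\[(\bk;\be)\mapsto\zeta^*(\bk;\be;-\tfrac{\pi i}{2}),\qquad
(\bk;\be)\mapsto(-1)^{|\bk|}(\eta_1\cdots\eta_d)^\alpha\zeta^*\bigl(\rev{\bk};\rev{\be^{-1}};\tfrac{\pi i}{2}\bigr)\]
are characters of the stuffle Hopf algebra \cite{Ho}, and $\zS_\alpha$ is their convolution. Hence $\zS_\alpha$ satisfies the stuffle product formula, and
\begin{equation}\label{eq:mult}
S^\alpha_{w,d}\,S^\alpha_{w',d'}\subset S^\alpha_{w+w',d+d'}.
\end{equation}

\textbf{(a) implies (b).} We use induction on $d$, the case $d=0$ being trivial. The induction hypothesis and \eqref{eq:mult} give $P_{w,d}\subset S^\alpha_{w,d}$, and Lemma \ref{le:key} completes the step.

\textbf{(b) implies (c).} By (b), the space $\cZ_w$ is spanned by symmetric values and $\pi i\,\cZ_{w-1}$. Since $\zS_\alpha(1;1)=-\pi i$, induction on $w$ and the stuffle product formula give (c).

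\textbf{(c) implies (a).} Suppose that a prime $p$ divides $N$ but not $N/\gcd(\alpha,N)$. Then every $\eta\in\mu_N$ of $p$-power order satisfies $\eta^\alpha=1$. For $\eta\neq1$ we have
\[\zS_\alpha(1;\eta)\in-(1-\eta^\alpha)\log(1-\eta)+K\pi i.\]
So the symmetric values of weight one lie in the $K$-span of $\pi i$ and the numbers $\log(1-\eta)$ with $\eta^\alpha\ne1$. For these $\eta$, the number $1-\eta$ is a unit at every prime above $p$. Therefore $\log p$ is not in the $\mathbb{Q}$-span of these logarithms and $\pi i$. By Baker's theorem \cite{B}, logarithms of algebraic numbers that are linearly independent over $\mathbb{Q}$ remain so over $\overline{\mathbb{Q}}$. Thus $\log p$ is not in the $K$-span either. But $\log p=\sum_{\eta\in\mu_p\setminus\{1\}}\log(1-\eta)$ lies in $\cZ_1$, so (c) fails.

\subsection{The parity theorem modulo $\pi i$}
For $a\ge0$, put
\[\zeta^{(a)}(\bk;\be)\coloneqq(-1)^a\sum_{\substack{l_1+\dots+l_d=a\\ l_i\ge0}}\ \prod_{i=1}^d\binom{k_i+l_i-1}{l_i}\,\zeta(k_1+l_1,\dots,k_d+l_d;\be).\]
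Let $\zeta^\star(\bk;\be)$ be the sum of $\zeta$ over all ways of merging adjacent entries, where merging adds the $k_i$ and multiplies the $\eta_i$. At roots of unity, the Bernoulli factors of positive degree and the correction terms $\delta$ in \cite[Theorem 5]{U} are rational multiples of positive powers of $\pi i$. The stuffle regularized form of that theorem therefore gives the following identity in $\oZ$:
\begin{align}\label{eq:U}
&(-1)^d\zeta^\star(\bk;\be)-(-1)^{|\bk|}\zeta(\bk;\be^{-1})\\ \nonumber
&=\sum_{0\le j<n\le d}\ \sum_{a+b=k_n}(-1)^{j+|\bk_{n+1,d}|+b}\,\zeta^\star(\bk_{1,j};\be_{1,j})\\ \nonumber
&\qquad\times\zeta^{(a)}\bigl(\rev{\bk_{j+1,n-1}};\rev{\be_{j+1,n-1}}\bigr)\,\zeta^{(b)}\bigl(\bk_{n+1,d};\be^{-1}_{n+1,d}\bigr).
\end{align}

We rewrite this with generating series. Take noncommuting letters $y_{k,\eta}$ for $k\ge1$ and $\eta\in\mu_N$, and put $y_{\bk,\be}\coloneqq y_{k_1,\eta_1}\cdots y_{k_d,\eta_d}$. Define series with coefficients in $\oZ$ by
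\[Z\coloneqq\sum_{\bk,\be}\zeta(\bk;\be)\,y_{\bk,\be},\qquad
W\coloneqq\sum_{\bk,\be}(-1)^{|\bk|}\zeta\bigl(\rev{\bk};\rev{\be^{-1}}\bigr)\,y_{\bk,\be}.\]
If $\tau$ is the automorphism $y_{k,\eta}\mapsto\eta^\alpha y_{k,\eta}$, then
\begin{equation}\label{eq:S}
\sum_{\bk,\be}\zS_\alpha(\bk;\be)\,y_{\bk,\be}=Z\,\tau(W).
\end{equation}
Let $\partial$ be the derivation with $\partial y_{1,\eta}=0$ and $\partial y_{k,\eta}=(k-1)y_{k-1,\eta}$ for $k\geq 2$. We write
\[G^{(a)}\coloneqq\frac{(-\partial)^aG}{a!},\qquad Y_k\coloneqq\sum_{\eta\in\mu_N}y_{k,\eta}.\]
Thus the coefficients of $Z^{(a)}$ are the values $\zeta^{(a)}(\bk;\be)$.

\begin{lemma}\label{le:parity}
We have $WZ=1-T$, where
\[T\coloneqq\sum_{\substack{a,b\ge0\\ a+b\ge1}}W^{(a)}\,Y_{a+b}\,Z^{(b)}.\]
\end{lemma}
\begin{proof}
Let $A$, $R$ and $C$ be the series whose coefficients of $y_{\bk,\be}$ are
\[(-1)^d\zeta^\star(\bk;\be),\qquad\zeta(\rev{\bk};\rev{\be}),\qquad(-1)^{|\bk|}\zeta(\bk;\be^{-1}),\]
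respectively. Equation \eqref{eq:U} says that $A-C=A\sum R^{(a)}Y_{a+b}C^{(b)}$. The antipode identity of the stuffle algebra says that $R=A^{-1}$. Hence
\[1-RC=\sum_{a+b\ge1} R^{(a)}Y_{a+b}C^{(b)}.\]
Now apply the automorphism $y_{k,\eta}\mapsto(-1)^ky_{k,\eta^{-1}}$. It anticommutes with $\partial$ and sends $R$, $C$ and $Y_k$ to $W$, $Z$ and $(-1)^kY_k$. The two resulting signs $(-1)^{a+b}$ cancel.
\end{proof}

Let $(\bk;\be)$ have weight $w$ and depth $d\ge1$. The coefficient of $y_{\bk,\be}$ in $T$ lies in $D_{w,d-1}$, since one letter is supplied by $Y_{a+b}$. Lemma \ref{le:parity} therefore gives
\begin{equation}\label{eq:W}
(-1)^{|\bk|}\zeta\bigl(\rev{\bk};\rev{\be^{-1}}\bigr)\equiv-\zeta(\bk;\be)\pmod{P_{w,d}},
\end{equation}
and then \eqref{eq:S} gives
\begin{equation}\label{eq:lead}
\zS_\alpha(\bk;\be)\equiv\bigl(1-(\eta_1\cdots\eta_d)^\alpha\bigr)\,\zeta(\bk;\be)\pmod{P_{w,d}}.
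\end{equation}

\subsection{Regularization and iterated integrals}
Equation \eqref{eq:lead} says nothing about $\zeta(\bk;\be)$ when $(\eta_1\cdots\eta_d)^\alpha=1$. We reach those values through iterated integrals. The facts on regularization used here can be found in \cite{AK}, \cite{IKZ} and \cite{R}.

Consider words in a letter $e_0$ and colored letters $e_a$ $(a\in\mu_N)$, which stand for the forms $dt/t$ and $a\,dt/(1-at)$. The weight of a word is its length, and its depth is its number of colored letters. A word is convergent if it neither starts with $e_0$ nor ends with $e_1$. The shuffle algebra is a polynomial algebra in $e_0$ and $e_1$ over the span of the convergent words. Integration from $0$ to $1$ thus extends to a shuffle homomorphism $I$ with values in $\oZ$ and $I(e_0)=I(e_1)=0$. It sends words of weight $w$ and depth $d$ into $D_{w,d}$.

Put $u_{\bk,\ba}\coloneqq e_{a_1}e_0^{k_1-1}\cdots e_{a_d}e_0^{k_d-1}$. For $a_i=\eta_i\cdots\eta_d$ and $b\ge0$, we have
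\begin{equation}\label{eq:I}
I(e_0^b\,u_{\bk,\ba})\equiv\zeta^{(b)}(\bk;\be)\pmod{D_{|\bk|+b,\,d-1}}.
\end{equation}
Indeed, this is the usual equality if the right-hand side is formed with shuffle regularized values. By the regularization theorem, the two regularizations differ by a sum over $j\ge2$ of terms of the following kind: the coefficient of $X^j$ in $\zeta^*$, which has depth at most $d-j$, times a polynomial of weight $j$ in $\zeta(2),\zeta(3),\dots$, which has depth at most $j/2$. Each such term has depth at most $d-1$.

\begin{lemma}\label{le:F}
Let $f$ be a $K$-linear form on $D_{w,d}$ that vanishes on $P_{w,d}$. Define $F\coloneqq f\circ I$ on words of weight $w$ and depth $d$.
\begin{enumerate}
\item[(i)] If $F$ vanishes on all words that start with a given letter $c$, then it vanishes on all words that contain $c$.
\item[(ii)] Let $N=gm$, $|\bk|=w$ and $\ba\in\mu_g^d$. Unless $u_{\bk,\ba}=e_1$, we have
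\[F(u_{\bk,\ba})=m^{w-d}\sum_{\substack{\bb\in\mu_N^d\\ \bb^m=\ba}}F(u_{\bk,\bb}),\]
where powers are taken componentwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $F$ vanishes on shuffle products of two nonempty words.

For (i), write a word as $ucv$, where $u$ does not contain $c$, and use induction on the length of $u$. If $u$ is nonempty, then $u\shuffle cv$ is the sum of $ucv$ and words in which $c$ occurs earlier. Hence $F(ucv)=0$.

For (ii), let $\rho$ be the substitution $e_0\mapsto me_0$, $e_a\mapsto\sum_{b^m=a}e_b$ on words with colors in $\mu_g$. It is a shuffle homomorphism preserving weight and depth. The change of variable $t\mapsto t^m$ shows that $I\circ\rho=I$ on convergent words. So $F\circ\rho-F$ vanishes on convergent words and on shuffle products. Every word other than $e_0$ and $e_1$ is a linear combination of these.
\end{proof}

\subsection{Proof of Lemma \ref{le:key}}\label{se:key}
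Let $f$ be a linear form on $D_{w,d}$ that vanishes on $S^\alpha_{w,d}+P_{w,d}$, and put $F\coloneqq f\circ I$. By \eqref{eq:I}, it suffices to show that $F(u_{\bk,\ba})=0$ for all $\bk$ and $\ba$. Put $g\coloneqq\gcd(\alpha,N)$ and $m\coloneqq N/g$. Then $m\ge2$, and an element $a\in\mu_N$ satisfies $a^\alpha=1$ exactly when $a\in\mu_g$.

The first color of $u_{\bk,\ba}$ is $a_1=\eta_1\cdots\eta_d$. Hence \eqref{eq:lead} shows that $F$ vanishes on every word that starts with a letter $e_a$ with $a\in\mu_N\setminus\mu_g$. By Lemma \ref{le:F}(i), it vanishes on every word that contains such a letter.

It remains to consider $\ba\in\mu_g^d$. As $I(e_1)=0$, we may assume that $u_{\bk,\ba}\ne e_1$. Only $\bb\in\mu_g^d$ contribute to the sum in Lemma \ref{le:F}(ii), and iterating that formula gives
\begin{equation}\label{eq:iter}
F(u_{\bk,\ba})=m^{j(w-d)}\sum_{\substack{\bb\in\mu_g^d\\ \bb^{m^j}=\ba}}F(u_{\bk,\bb})\qquad(j\ge1).
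\end{equation}

\textbf{Case $w>d$.} The sum in \eqref{eq:iter} runs over a subset of a fixed finite set, so it takes the same value for two different $j$. The factors $m^{j(w-d)}$ are distinct. Hence $F(u_{\bk,\ba})=0$.

\textbf{Case $w=d$.} Here condition (a) is assumed, so $g$ divides $m^j$ for large $j$. The sum in \eqref{eq:iter} is then empty unless $\ba=(1,\dots,1)$. In that case the word is $e_1^d$, and $I(e_1^d)=0$.

This proves Lemma \ref{le:key}, and with it Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:main2}}\label{sec:Proof2}
\subsection{Outline of proof of Theorem \ref{th:main2}}
The case $\alpha\neq0$ is contained in Lemma \ref{le:key}, so let $\alpha=0$. The right-hand side of \eqref{eq:lead} now vanishes, and we need the explicit form of $T$. By \eqref{eq:S} and Lemma \ref{le:parity},
\begin{equation}\label{eq:S0}
\sum_{\bk,\be}\zS_0(\bk;\be)\,y_{\bk,\be}=ZW=1-ZTZ^{-1}.
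\end{equation}
In particular, $S^0_{w,d+1}\subset D_{w,d}$.

Let $f$ be a linear form on $D_{w,d}$ that vanishes on $S^0_{w,d+1}+P_{w,d}$, and put
\[\varphi\coloneqq\sum_{\bk,\be}f\bigl(\zeta(\bk;\be)\bigr)\,y_{\bk,\be},\]
summed over the indices of weight $w$ and depth $d$. We must show that $\varphi=0$. We will derive a commutator relation from \eqref{eq:S0}, deduce that $\partial\varphi=0$, and conclude with Lemma \ref{le:F}.

\subsection{A commutator relation}
\begin{lemma}\label{le:comm}
The element $\varphi$ is a Lie polynomial in the letters $y_{k,\eta}$, and
\begin{equation}\label{eq:comm}
\sum_{k\ge1}\bigl[Y_k,\varphi^{(k)}\bigr]=0.
\end{equation}
\end{lemma}
\begin{proof}
Modulo lower depth, the stuffle product is the shuffle product in the letters $y_{k,\eta}$. Since $f$ vanishes on $P_{w,d}$, the coefficients of $\varphi$ vanish on all shuffles of nonempty words. By Ree's criterion \cite{Re}, $\varphi$ is a Lie polynomial.

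Consider the words of weight $w$ and length $d+1$ in $ZTZ^{-1}$. Each coefficient is a sum of products of coefficients of $Z$, $W^{(a)}$, $Z^{(b)}$ and $Z^{-1}$, of total depth at most $d$. Such a product lies in $P_{w,d}$ if two of these series contribute nonempty words. Moreover, $W^{(a)}$ and $Z^{(b)}$ have no constant term when $a\ge1$ and $b\ge1$, respectively. Modulo $P_{w,d}$, the only remaining terms are
\[\sum_{k\ge1}\bigl(Y_kZ^{(k)}+W^{(k)}Y_k\bigr).\]
By \eqref{eq:W}, applying $f$ to these terms gives the left-hand side of \eqref{eq:comm}. It vanishes by \eqref{eq:S0} and the choice of $f$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main2}}
We distinguish two cases.

\textbf{Case $d=1$.} Write $\varphi=\sum_\eta c_\eta y_{w,\eta}$. The coefficient of $y_{1,\xi}\,y_{w-1,\eta}$ in \eqref{eq:comm} gives
\[(w-1)c_\eta+(-1)^{w-1}c_\xi=0\qquad(\xi,\eta\in\mu_N).\]
For $w\ge3$, taking $\xi=\eta$ gives $c_\eta=0$. For $w=2$, we get $c_\eta=c_1$, and $c_1=0$ because $\zeta(2)$ vanishes in $\oZ$.

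\textbf{Case $d\ge2$.} Suppose that $\partial\varphi\neq0$, and let $B\ge1$ be the largest integer with $\partial^B\varphi\neq0$. Apply $\partial^{B-1}$ to \eqref{eq:comm}. We have $\partial^kY_k=0$ and $\partial^{B-k+1}\varphi^{(k)}=0$ for $1\le k\le B$. So in the $k$-th bracket, exactly $k-1$ derivatives must fall on $Y_k$. As $\partial^{k-1}Y_k=(k-1)!\,Y_1$, we obtain
\[0=\sum_{k=1}^B\binom{B-1}{k-1}\frac{(-1)^k}{k}\,\bigl[Y_1,\partial^B\varphi\bigr]=-\frac1B\bigl[Y_1,\partial^B\varphi\bigr].\]
The element $Y_1$ belongs to a free generating set of the free Lie algebra, so its centralizer there is $KY_1$. But $\partial^B\varphi$ is a nonzero Lie polynomial of degree $d\ge2$. This contradiction shows that $\partial\varphi=0$.

It follows that $\varphi^{(b)}=0$ for all $b\ge1$. By \eqref{eq:I}, the form $F=f\circ I$ vanishes on all words that start with $e_0$. By Lemma \ref{le:F}(i), it vanishes on all words that contain $e_0$. Since $w>d$, these are all the words of weight $w$ and depth $d$. Hence $\varphi=0$, which proves Theorem \ref{th:main2}.

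\end{document}
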